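\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\srd}{\mathrm{srd}}
\newcommand{\ird}{\mathrm{ird}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of sub-additivity for the number of independent orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takeuchi and Tsuboi proved that Shelah's invariants $\kappa^m_{\srd}(T)$ and $\kappa^m_{\ird}(T)$ are sub-additive. We prove both results by one short argument, for all complete theories and all cardinals. The only tools are compactness and the product Ramsey theorem.
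\end{abstract}

\section{Introduction}

Many dividing lines of model theory can be tested on formulas $\varphi(x;y)$ in which $x$ is a single variable. For the strict order property this is a theorem of Lachlan \cite{lachlan}, whose proof was simplified by Johnson \cite{johnson}. Our subject is its quantitative form, which bounds the number of independent orders on $\M^{m+n}$ in terms of the numbers on $\M^m$ and $\M^n$. Here $\M$ is the monster model of a complete theory $T$.

\medbreak
These numbers are measured by the invariants $\kappa^m_{\ird}(T)$ and $\kappa^m_{\srd}(T)$ of Shelah \cite[III.7]{shelah}. Following the proof of sub-additivity of dp-rank in \cite{kaplan}, Guingona and Hill \cite{gh} proved sub-additivity of op-dimension, a rank closely related to $\kappa_{\ird}$. Simon \cite{simon} gave a version for NIP theories that allows infinite values. For arbitrary theories, Takeuchi and Tsuboi \cite{tt} obtained the following results, the second of which answers a question of Shelah.

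\medbreak\noindent
{\bf Theorem A.} $\kappa^{m+n}_{\srd}(T)+1\leq\kappa^m_{\srd}(T)+\kappa^n_{\srd}(T)$.

\medbreak\noindent
{\bf Theorem B.} If one of the $\kappa^m_{\srd}(T)$ is infinite, then all of them are equal.

\medbreak\noindent
{\bf Theorem C.} $\kappa^{m+n}_{\ird}(T)+1\leq\kappa^m_{\ird}(T)+\kappa^n_{\ird}(T)$.

\medbreak
The task is to distribute the rows of a pattern in variables $x_0x_1$ between $x_0$ and $x_1$. The proof in \cite{tt} fixes one realization of the pattern and chooses a maximal set of rows whose cuts can be moved jointly within its fibre. For each remaining row, it extracts a finite inconsistent set of formulas and rearranges it, according to the side of the cut on which the inconsistency occurs. Theorem C is proved separately, with a different index order, a minimality argument and blocks of parameters.

We instead keep a realization $a_\eta$ for every choice $\eta$ of cuts, and apply Ramsey's theorem to the whole family. The distribution can then be written down directly. A row goes to $x_1$ if moving the cut in that row alone can be detected from the $x_1$-part of $a_\eta$. Otherwise it goes to $x_0$. The detecting formulas themselves form the pattern in $x_1$, and the undetected rows form a pattern in one fibre. Each row is tested separately, so there is no maximal set to choose and no inconsistent set to analyze. The same argument gives Theorems A and C.

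\medbreak
Several ingredients have earlier sources. The use of projections of finite conjunctions, and the device of moving auxiliary parameters to the ends of the rows, come from \cite{tt}. Tsuboi \cite{tsuboi} already describes a pattern by variables for both the realizations and the parameters. Under NIP, Simon \cite[Section 4]{simon} sorts sequences in a related way, by whether they stay indiscernible over a given tuple. Crossing one parameter at a time recalls Shelah's proof that an unstable theory has the independence property or the strict order property \cite{shelah}. No result of these works is assumed below.

\section{Preliminaries}

Throughout, $T$ is a complete $L$-theory and $\M\models T$ is as saturated as needed. Letters $x,y,\dots$ and $a,b,\dots$ stand for finite tuples. The formula $\varphi^{\text{if }P}$ is $\varphi$ when $P$ holds and $\neg\varphi$ otherwise.

\begin{definition}
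Formulas $\varphi_i(x;y_i)$ and tuples $b_{i,n}$ $(i\in I,\ n\in\omega)$ form an \emph{ird-pattern} in $x$ of width $|I|$ if
\begin{itemize}
\item[(a)] $\{\varphi_i(x,b_{i,n})^{\text{if }n\geq\mu(i)}: i\in I,\ n\in\omega\}$ is consistent for every $\mu\in\omega^I$.
\end{itemize}
They form an \emph{srd-pattern} if moreover
\begin{itemize}
\item[(b)] $\varphi_i(\M,b_{i,n})\subsetneq\varphi_i(\M,b_{i,n+1})$ for all $i$ and $n$.
\end{itemize}
The elements of $I$ are called \emph{rows}.
\end{definition}

From now on, $*$ stands for either ird or srd.

\begin{definition}
For $m\geq1$, let $\kappa^m_*(T)$ be the least cardinal that is not the width of a $*$-pattern in $m$ variables, or $\infty$ if every cardinal is such a width. Put $\kappa_*(T)=\sup_m\kappa^m_*(T)$.
\end{definition}

\begin{remark}\label{chain}
Call a family of sets a \emph{chain} if any two members are comparable under inclusion. A chain remains a chain if we complement its members, intersect them with a fixed set, project them, or take their fibres over a fixed tuple.

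An ird-pattern in which the sets of each row form a chain is an srd-pattern. Indeed, (a) with $\mu(i)=n+1$ rules out $\varphi_i(\M,b_{i,n+1})\subseteq\varphi_i(\M,b_{i,n})$.
\end{remark}

The \emph{order type} of a tuple of numbers is the list of relations $<$ and $=$ between its entries. We use the product Ramsey theorem in the following form. It is the usual finite version \cite[Section 5.1]{grs}, applied once for each colouring and each choice of order types.

\begin{fact}\label{ramsey}
Let $s$ be a finite set and $N\in\omega$. Suppose we are given finitely many colourings $f:\prod_{i\in s}\omega^{k_i}\to\{0,1\}$, where the finite exponents $k_i$ may depend on $f$. Then there are $N$-element sets $H_i\subset\omega$ $(i\in s)$ such that, on $\prod_{i\in s}H_i^{k_i}$, each value $f((u_i)_{i\in s})$ depends only on $f$ and the order types of the tuples $u_i$.
\end{fact}

We shall index parameters by rationals and cuts by irrationals. For a cardinal $\kappa$, put $\Omega=(\R\setminus\Q)^\kappa$. Given families $(a_\eta)_{\eta\in\Omega}$ and $(b_{i,j})_{i\in\kappa,j\in\Q}$, call two indexed tuples
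\[
(a_\eta,b_{i_1,j_1},\dots,b_{i_k,j_k})\quad\text{and}\quad(a_\nu,b_{i_1,j'_1},\dots,b_{i_k,j'_k})
\]
\emph{similar} if their indices are ordered alike in every row. That is, for each $i$, the tuples $(\eta(i),(j_r)_{i_r=i})$ and $(\nu(i),(j'_r)_{i_r=i})$ have the same order type.

\begin{proposition}\label{grid}
Let $\varphi_i(x;y_i)$ $(i\in\kappa)$ be the formulas of a $*$-pattern. Then there are $a_\eta$ $(\eta\in\Omega)$ and $b_{i,j}$ $(i\in\kappa,\ j\in\Q)$ such that:
\begin{enumerate}
\item $\M\models\varphi_i(a_\eta,b_{i,j})$ if and only if $j>\eta(i)$;
\item similar tuples satisfy the same $L$-formulas;
\item if $*=\srd$, then $\{\varphi_i(\M,b_{i,j}):j\in\Q\}$ is a chain for each $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard 1--3 as a set of sentences in new constants $a_\eta,b_{i,j}$. By compactness it suffices to satisfy a finite part. Choose finite sets $s\subseteq\kappa$ and $Z\subset\R$ such that $(i,j)\in s\times Z$ for every $b_{i,j}$ occurring in this part, and $\eta[s]\subseteq Z$ for every $a_\eta$ occurring in it.

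Let $b'_{i,n}$ be the parameters of the given pattern. For $\mu\in\omega^s$, let $a'_\mu$ realize (a) in the rows of $s$. Each instance of 2 in our finite part concerns a formula $\theta$ and rows $i_1,\dots,i_k$. It gives a colouring of the families $(\mu(i),(n_r)_{i_r=i})_{i\in s}$ by the truth value of
\[
\theta(a'_\mu,b'_{i_1,n_1},\dots,b'_{i_k,n_k}).
\]
Apply Fact \ref{ramsey} to these colourings with $N=|Z|$, and let $e_i:Z\to H_i$ be the increasing bijections. Interpret $b_{i,j}$ as $b'_{i,e_i(j)}$, and $a_\eta$ as $a'_\mu$ where $\mu(i)=e_i(\eta(i))$. The instances of 1 and 3 are inherited from the given pattern, and those of 2 hold by the choice of the $H_i$.
\end{proof}

\section{Main Results}

\begin{theorem}\label{main}
Let $\varphi_i(x_0x_1;y_i)$ $(i\in\kappa)$ be the formulas of a $*$-pattern, where $\kappa$ is any cardinal. Then for some $G\subseteq\kappa$ there are a $*$-pattern in $x_0$ of width $|\kappa\setminus G|$ and a $*$-pattern in $x_1$ of width $|G|$.

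In particular, if $\kappa+1=\kappa_0+\kappa_1$, then for some $l\in\{0,1\}$ there is a $*$-pattern in $x_l$ of width $\kappa_l$.
\end{theorem}

\begin{proof}
Take $a_\eta$ and $b_{i,j}$ from Proposition \ref{grid}, and let $c_\eta$ be the $x_1$-part of $a_\eta$. By a \emph{test} we mean a formula in $x_1$ of the form
\[
\exists x_0\bigwedge_{(i,j)\in S}\pm\varphi_i(x_0x_1,b_{i,j}),
\]
where $S\subset\kappa\times\Q$ is finite and each $\pm\varphi_i$ is $\varphi_i$ or $\neg\varphi_i$. Let $G$ be the set of rows $\alpha$ for which there are $\eta,\nu\in\Omega$, differing only at $\alpha$, such that some test holds of exactly one of $c_\eta$ and $c_\nu$.

Fix irrationals $p_n$ and rationals $q_n$ with $0<p_0<q_0<p_1<q_1<\dots<1$. Thus $q_n>p_m$ if and only if $n\geq m$.

\medbreak\noindent
{\bf The rows outside $G$.}
Let $\eta_0$ be constant with value $p_0$, and put $c=c_{\eta_0}$. We show that the formulas $\varphi_i(x_0;x_1y_i)$ and the parameters $cb_{i,q_n}$ $(i\notin G,\ n\in\omega)$ form a $*$-pattern.

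Let $s\subseteq\kappa\setminus G$ be finite, $\mu\in\omega^s$ and $N\in\omega$. Put $\eta(i)=p_{\mu(i)}$ for $i\in s$, and $\eta(i)=p_0$ otherwise. By condition 1, $c_\eta$ satisfies the test
\[
\exists x_0\bigwedge_{i\in s,\ n<N}\varphi_i(x_0x_1,b_{i,q_n})^{\text{if }n\geq\mu(i)}.
\]
Pass from $\eta$ to $\eta_0$ by changing the coordinates in $s$ one at a time. None of them is in $G$, so $c$ satisfies the test too. Now (a) follows by compactness. If $*=\srd$, each row consists of the fibres over $c$ of a chain, so Remark \ref{chain} gives (b).

\medbreak\noindent
{\bf The rows in $G$.}
Let $\alpha\in G$ be witnessed by a test and by $\eta,\nu$, named so that $\eta(\alpha)<\nu(\alpha)$. Move the $\alpha$-th coordinate through the irrationals from $\eta(\alpha)$ to $\nu(\alpha)$. By condition 2, the truth value of the test can change only when we cross one of the finitely many $q$ for which $b_{\alpha,q}$ occurs in it. So we may assume that exactly one such $q$ lies between $\eta(\alpha)$ and $\nu(\alpha)$. Write the test as $\theta_\alpha(x_1,b_{\alpha,q},d)$, where $d$ lists its other parameters.

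Form $d_\alpha$ from $d$ by replacing each $b_{i,j}$ with $b_{i,j-K}$ if $j<\eta(i)$, and with $b_{i,j+K}$ if $j>\eta(i)$. Here $K$ is a positive integer so large that the lowered indices are below $0$ and the raised ones are above $1$. For every $\rho\in\Omega$ with values in $(0,1)$ and every rational $j\in(0,1)$,
\[
(a_\rho,b_{\alpha,j},d_\alpha)\ \text{ is similar to }\
\begin{cases}
(a_\eta,b_{\alpha,q},d)&\text{if }j>\rho(\alpha),\\
(a_\nu,b_{\alpha,q},d)&\text{if }j<\rho(\alpha).
\end{cases}
\]
Let $\psi_\alpha$ be whichever of $\theta_\alpha$ and $\neg\theta_\alpha$ holds of $(c_\eta,b_{\alpha,q},d)$. By condition 2, for all such $\rho$ and $j$,
\[
\M\models\psi_\alpha(c_\rho,b_{\alpha,j},d_\alpha)\iff j>\rho(\alpha).
\]

Do this for every $\alpha\in G$. The formulas $\psi_\alpha$ and the parameters $b_{\alpha,q_n}d_\alpha$ $(\alpha\in G,\ n\in\omega)$ satisfy (a): the set belonging to $\mu\in\omega^G$ is realized by $c_\rho$, where $\rho(\alpha)=p_{\mu(\alpha)}$ on $G$ and $\rho$ has value $p_0$ elsewhere.

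Suppose $*=\srd$. The varying parameter occurs in just one conjunct of $\theta_\alpha$. Hence the sets $\psi_\alpha(\M,b_{\alpha,q_n},d_\alpha)$ are obtained from the chain of sets $\varphi_\alpha(\M,b_{\alpha,q_n})$ by intersecting with a fixed set and projecting, possibly with a complementation before or after. Remark \ref{chain} gives (b).

\medbreak
For the last assertion, $|\kappa\setminus G|<\kappa_0$ and $|G|<\kappa_1$ together would imply $\kappa+1<\kappa_0+\kappa_1$, whether these cardinals are finite or infinite. So for some $l$ the pattern in $x_l$ has at least $\kappa_l$ rows, and we keep $\kappa_l$ of them.
\end{proof}

Theorems A, B and C are contained in the following corollary, in which $\infty$ counts as an infinite value larger than every cardinal.

\begin{corollary}
Let $*\in\{\ird,\srd\}$ and $m,n\geq1$.
\begin{enumerate}
\item $\kappa^{m+n}_*(T)+1\leq\kappa^m_*(T)+\kappa^n_*(T)$.
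\item If $\kappa^m_*(T)$ is infinite, then $\kappa^k_*(T)=\kappa^1_*(T)=\kappa_*(T)$ for all $k\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Put $\kappa_0=\kappa^m_*(T)$ and $\kappa_1=\kappa^n_*(T)$. We may assume that neither is $\infty$. Both are positive, since the empty pattern exists, so there is a cardinal $\kappa$ with $\kappa+1=\kappa_0+\kappa_1$. By Theorem \ref{main}, no $*$-pattern in $m+n$ variables has width $\kappa$. Hence $\kappa^{m+n}_*(T)\leq\kappa$.

2. For all $k\geq1$ we have $\kappa^1_*(T)\leq\kappa^k_*(T)\leq k\cdot\kappa^1_*(T)$. The first inequality comes from adding dummy variables, and the second from item 1 by induction. Taking $k=m$ shows that $\kappa^1_*(T)$ is infinite, so the two bounds coincide for every $k$.
\end{proof}

\end{document}
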